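# Thin-wall equilibria of texture matter of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static self-gravitating walls of texture matter, σ + 2p = 0, without assuming spatial symmetry. We derive a sum rule for the asymptotic masses and determine when they must vanish. We then prove that the known spherical zero-mass texture wormhole is the first member of an infinite family. For every genus there is a static traversable wormhole with two exactly Minkowskian ends whose only source is a smooth perfect-fluid wall of that genus and of uniform density. With positive density, the same construction gives a static closed universe containing a single wall of any prescribed genus.

PACS numbers: 04.20.Gz, 04.20.Jb, 11.27.+d

## 1. Introduction

Global textures arise when the vacuum manifold of a broken symmetry has a nontrivial third homotopy group. The static texture of a closed universe behaves as a fluid whose pressure is minus one third of its density [1]. Its two-dimensional counterpart, which also describes a gas of strings, has surface density σ and pressure p related by

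$$\sigma+2p=0. \tag{1}$$

Zloshchastiev [2] studied spherical walls of this matter and found that their total gravitational mass vanishes in equilibrium. He also exhibited a zero-mass traversable wormhole, in which a round texture wall joins two flat spacetimes. Later studies of string gas shells [3] kept spherical symmetry.

Nonspherical throats are known for other sources. Visser [4] glued two identical exterior regions of Minkowski space along a boundary of arbitrary shape, and the toroidal case was studied in [5]. The surface stress of such a throat is anisotropic unless the throat is round. The locally flat ring wormhole of Gibbons and Volkov [6] is supported by a singular string. For mirror-symmetric static wormholes with a pure-tension wall, Koga [7] proved a uniqueness theorem. To our knowledge, no static, asymptotically flat vacuum wormhole with a perfect-fluid throat of positive genus has been found.

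The aim of this paper is to prove the following.

**Theorem.** *For every integer g ≥ 0 and every real σ ≠ 0 there is a static solution of the Einstein equations with constant lapse which is flat outside one smooth, closed, connected, orientable wall of genus g. The wall is a perfect fluid of uniform density σ and pressure −σ/2.*

*(a) For σ < 0 the wall divides space into two parts. Each has exactly one end, isometric to the exterior of a Euclidean ball. The solution is a traversable wormhole with both masses zero.*

*(b) For σ > 0 space is a topological three-sphere, and the dominant and strong energy conditions hold.*

We use Lawson's conjugate Plateau construction [8], which turns minimal discs in S³ into surfaces of constant mean curvature in ℝ³. Controlling the boundary curves through the rotation of the normal, and comparison with helicoids, come from [9, 10]. The new steps are the use of the *two* conjugates of one disc as the two sides of a wall, and the construction of the flat regions that they bound.

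Section 2 derives the equilibrium conditions. Section 3 introduces the minimal disc and proves the estimate needed for the wormholes. Section 4 builds the wall, Section 5 builds the spacetimes, and Section 6 summarizes the results.

## 2. Thin-wall model

We use geometric units and consider a static metric −N²(dx⁰)² + γ with N > 0. Space is connected, has no boundary, and is compact apart from finitely many asymptotically flat ends. In the i-th end

$$N=N_i\,(1-M_i/r)+O(r^{-2}),$$

with the corresponding decay of derivatives, where M_i is the mass of that end. The matter is at rest on finitely many disjoint closed walls, and the fields are smooth up to each wall from either side.

Let ν₊ and ν₋ be the unit normals pointing from a wall into its two sides, and let k± = ∇ν± be the shape operators. Israel's junction conditions [11] require the induced metrics and the values of N to agree, and

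$$k_++k_-=-4\pi\sigma I,\qquad \nu_+N+\nu_-N=4\pi(\sigma+2p)N. \tag{2}$$

Away from the walls, ΔN = 0 and N Ric(γ) = ∇²N.

For texture matter, (1) and (2) show that the flux of ∇N is continuous across the walls. Integrating ΔN and NΔN over space gives

$$\sum_i N_iM_i=0,\qquad \int|\nabla N|^2\,dV=4\pi\sum_i N_i^2M_i. \tag{3}$$

Thus, *if all the N_i are equal (in particular, if there is at most one end), or if no mass is negative, then all masses vanish, N is constant, and the vacuum regions are flat.*

This is the zero-mass statement of [2] for any number of walls of any shape. Some hypothesis is needed even in spherical symmetry. Join two Schwarzschild exteriors at radius R and put x± = (1 − 2M±/R)^{1/2}. The second condition in (2) becomes 1/x₊ − x₊ + 1/x₋ − x₋ = 0, that is, x₊x₋ = 1. Besides the solution M± = 0 given in [2], this allows masses of opposite signs.

From now on N = 1 and both sides are flat. Both k₊ and k₋ satisfy the Codazzi equation, so (2) gives dσ = 0. Write

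$$k_\pm=-2\pi\sigma I\pm A. \tag{4}$$

The Gauss equation gives det k₊ = det k₋, which for σ ≠ 0 means tr A = 0. Conversely, two flat manifolds with isometric boundaries satisfying (4) solve (1) and (2). So we need two flat manifolds with the same boundary metric, the same constant mean curvature, and opposite trace-free curvatures.

On a sphere, Hopf's theorem forces A = 0. Gluing two exteriors of balls of radius 1/(2π|σ|) gives the wormhole of [2], and gluing the two balls gives a closed universe. This proves the theorem for g = 0.

Higher genus meets two obstacles. Mirror symmetry across the wall forces A = 0. If one side is the exterior of a bounded domain in ℝ³, Alexandrov's theorem forces the wall to be round. Our flat regions will therefore be glued with a twist, and will not be subsets of ℝ³. By rescaling lengths we may assume 2π|σ| = 1.

## 3. Auxiliary minimal surface

### The disc

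Fix an integer q ≥ 2 and put

$$\theta=\pi/q,\qquad \varphi=\theta/2,\qquad \epsilon=\operatorname{sign}\sigma .$$

In the unit sphere S³ ⊂ ℂ², with coordinates (w₁, w₂), take the points

$$V_0=(\epsilon,0),\quad V_1=\frac{(1,e^{-i\varphi})}{\sqrt2},\quad V_2=\frac{(e^{i\varphi},1)}{\sqrt2},\quad V_3=\frac{(1,e^{i\varphi})}{\sqrt2}. \tag{5}$$

They are linearly independent over ℝ, so they span a convex spherical tetrahedron 𝒯. Let Γ be the geodesic quadrilateral with edges

$$E_1=V_0V_1,\quad E_2=V_1V_2,\quad E_3=V_2V_3,\quad E_4=V_3V_0 .$$

Its angle at V₀ is θ, and its other three angles are right angles.

We use the following theorem of Meeks and Yau [12]. Let a compact three-manifold have piecewise smooth mean-convex boundary, with dihedral angles less than π. A Jordan curve on the boundary which is contractible in the manifold spans a disc of least area. Every such disc is embedded, and two of them either coincide or have disjoint interiors.

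Let D ⊂ 𝒯 be such a disc spanning Γ. By the maximum principle its interior lies in the interior of 𝒯.

The disc is regular up to its boundary. Indeed, the half-turn about an edge continues it analytically across that edge [8]. At a vertex of angle π/k, the 2k copies close up, and the puncture is removable because the area is finite [13]. To exclude branch points, parametrize D conformally near a boundary point by a sector of opening π/k, with k = 1 on an open edge. The leading term Re(cζˡ) maps this sector onto a plane sector of opening lπ/k. That sector is bounded by the tangent rays of Γ and lies in the tangent cone of 𝒯, which is possible only for l = 1.

The reflection ρ(w₁, w₂) = (w₁, w̄₂) preserves Γ and exchanges V₁ with V₃. Its mirror meets the interior of D, so D and ρD share an interior point. Hence ρD = D.

### Twist of the edges

We introduce orthonormal coordinates (Z, W) ∈ ℂ² adapted to an edge E. For E₁ take

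$$Z=\epsilon\operatorname{Re}w_1+i\operatorname{Re}(e^{i\varphi}w_2),\qquad W=\operatorname{Im}(e^{i\varphi}w_2)+i\operatorname{Im}w_1 .$$

For E₂ take

$$Z=(w_1+e^{i\varphi}w_2)/\sqrt2,\qquad W=\epsilon\,(w_1-e^{i\varphi}w_2)/\sqrt2,$$

with W conjugated when ε = +1. In both cases the vertices, listed cyclically with E = UU′, become

$$U=(1,0),\quad U'=(e^{i\ell},0),\quad U''=(e^{i\ell}\cos\varphi,\ e^{i\delta}\sin\varphi),\quad U'''=(Z_*,W_*). \tag{6}$$

Here ℓ is the length of E and δ is the dihedral angle of 𝒯 along E. The values are in Table 1.

**Table 1.** Data of the edges.

| Edge | ℓ | δ | $\sqrt2\,Z_*$ | $\sqrt2\,W_*$ |
|---|---|---|---|---|
| E₁ | π/2 − επ/4 | π/4 | ε + i cos θ | sin θ |
| E₂ | φ | π/2 − εφ | ε | 1 |

On D the function W vanishes only along E, where its normal derivative is nonzero. Therefore χ = arg W extends smoothly to all of D and takes values in [0, δ]. Along E it is the angle of the inward conormal. As a function of arclength t it satisfies χ(0) = 0 and χ(ℓ) = δ, and we call it the *twist* of the edge.

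By the symmetry ρ, the edges E₁ and E₄ have the same twist a(t), measured from V₀. The edges E₂ and E₃ have the same twist b(t), measured towards V₂.

### Estimates for ε = −1

Fix κ ≥ 0 and consider on D the function

$$u=\chi-\kappa\arg Z .$$

By (6), Im Z ≥ 0 on 𝒯, so we take arg Z ∈ [0, π]. The function Z has at most one zero O in 𝒯, and it lies on the open edge U‴U. If O exists, then lim sup u ≤ 0 there.

Since $\ell<\arg Z_*\le\pi$, the behaviour of u on the other three edges is as follows:

- on U′U″ it equals the constant δ − κℓ;
- along U″U‴ it is strictly decreasing;
- on U‴U it is nonpositive.

The level surfaces of u in S³ are spherical helicoids with axis E, and these are minimal [8]. Suppose u had a local extremum at an interior point of D or of E. Then D would be tangent to a helicoid there and lie on one side of it. By the interior or boundary maximum principle the two surfaces would coincide locally. By analyticity u would then be constant, which it is not. So *u has no local extremum in the interior of D or of E.*

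Taking κ = 0 and κ = δ/ℓ gives

$$0<\chi(t)<t\,\delta/\ell\qquad(0<t<\ell). \tag{7}$$

Next we show, by an argument of Radó's type, that along E

$$u(t_1)>0,\quad t_1<t_2\quad\Longrightarrow\quad u(t_2)\ge u(t_1). \tag{8}$$

Suppose not. We may assume t₂ < ℓ, and we choose C with max{0, u(t₂)} < C < u(t₁). Count O, if it exists, as a point of the open set {u < C}.

The component of {u > C} containing t₁ must reach one of the other three edges, since otherwise u would have a forbidden maximum. Likewise the component of {u < C} containing t₂ must reach one of them. Along the path U′U″U‴U, all points with u > C precede all points with u < C. We obtain two disjoint paths in a disc with interlaced endpoints, which is impossible. This proves (8).

Now apply these facts to a(t), for which ℓ = 3π/4 and δ/ℓ = 1/3. Choose κ so that a(π/2) = κπ/2. By (7), 0 < κ < 1/3. By (8), a(t) ≤ κt for t ≤ π/2. Applying (8) to all smaller slopes gives a(t) ≥ κt for t ≥ π/2. Since cos t changes sign at π/2,

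$$\int_0^{3\pi/4}\cos t\,\sin a(t)\,dt\le\int_0^{3\pi/4}\cos t\,\sin\kappa t\,dt .$$

The ratio sin(κt)/sin(t/3) is strictly increasing on this interval, because x cot x is decreasing. If λ is its value at π/2, the last integral is therefore strictly less than

$$\lambda\int_0^{3\pi/4}\cos t\,\sin\frac t3\,dt=\frac\lambda2\left[\frac32\cos\frac{2t}3-\frac34\cos\frac{4t}3\right]_0^{3\pi/4}=0 .$$

Thus, for every q ≥ 2,

$$\int_0^{3\pi/4}\cos t\,\sin a(t)\,dt<0. \tag{9}$$

## 4. Geometry of the wall

In this section ε has either sign. Let B be the shape operator of D in S³, let J be rotation by a right angle, and put A = ±JB. The tensor A is symmetric and trace-free and satisfies the Codazzi equation. The Gauss curvature of D is

$$1+\det B=\det(I+A).$$

By the fundamental theorem of surface theory there is an isometric immersion f: D → ℝ³, with unit normal ν, such that

$$d\nu=df\circ(I+A). \tag{10}$$

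This is Lawson's correspondence. We need three of its properties.

(*i*) *Boundary curves.* Each edge is a geodesic of D and an asymptotic line of B, hence a curvature line of A. Its image under f therefore lies in a plane which f(D) meets orthogonally.

The conormal of D in S³ turns at the rate χ′, so the eigenvalue of A along the edge is ±χ′. On the edge $V_iV_{i+1}$ the twist runs from the face containing $V_{i-1}$ to the face containing $V_{i+2}$. Up to a common factor, the sign is thus that of $\det(V_i,V_{i+1},V_{i-1},V_{i+2})$, which alternates with i. We fix the sign of A so that the plane curves have curvatures

$$1-a',\quad 1+b',\quad 1-b',\quad 1+a'\qquad\text{on }E_1,\ E_2,\ E_3,\ E_4\text{ respectively}. \tag{11}$$

(*ii*) *Positivity.* Every Cartesian component j of ν satisfies Δj + (2 + |A|²)j = 0. This is also the Jacobi equation of D in S³, and D is stable.

Suppose j ≥ 0 on ∂D, with strict inequality somewhere. The function min(j, 0) vanishes on ∂D and has zero second variation. If it were nonzero, it would be a first Dirichlet eigenfunction, so j would be negative throughout the interior. This contradicts the boundary values. Hence j ≥ 0, and the strong maximum principle gives j > 0 in the interior.

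(*iii*) *Reversal of A.* The reflection ρ fixes the normal of D at V₀, so it preserves B. It reverses the orientation of D and hence J. Therefore $\rho^*A=-A$.

Let G be the group generated by involutions r₁, …, r₄, where (r₁r₄)^q = 1 and all other pairs commute. It is the product of the dihedral group of order 2q with ℤ₂ × ℤ₂, and has order 8q. Define

$$\Sigma=(G\times D)/\!\sim,\qquad (\omega,\xi)\sim(\omega r_i,\xi)\ \text{ for }\xi\in E_i. \tag{12}$$

This is a closed connected surface, oriented by the parity of ω. Locally it is the surface of constant mean curvature obtained by reflecting f(D) in its boundary planes, so its metric and the tensor A are smooth. Its Euler characteristic is

$$8q\left(1-2+\frac1{2q}+\frac34\right)=4-2q. \tag{13}$$

Combining ρ with the automorphism r₁ ↔ r₄, r₂ ↔ r₃ of G, we obtain an isometry ι of Σ with

$$\iota^*A=-A. \tag{14}$$

Thus it suffices to find one flat manifold X bounded by Σ whose shape operator, for the normal pointing into X, is −ε(I + A). Two copies of X glued by ι then satisfy (4), with σ = ε/2π.

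## 5. Equilibrium configurations

Use Cartesian coordinates (x, y, z) in ℝ³ and write $e_\beta=(\cos\beta,\sin\beta,0)$. Place f(V₀) on the z-axis with $\nu(V_0)=e_z$, so that E₄ leaves it along $e_x$ and E₁ along $e_\theta$.

Along an edge of curvature k, the unit tangent T and the normal obey T′ = −kν and ν′ = kT. Together with the right angles at V₁ and V₃, equation (11) therefore determines T and ν on the whole boundary.

### (*a*) Wormholes (ε = −1)

Choose the origin so that f(V₁) has z = 0. The boundary frames are listed in Table 2, where x₀ is a constant.

**Table 2.** The boundary of f(D) for ε = −1. On each edge the angle α starts at zero.

| Edge | Plane | α | Final α | T | ν |
|---|---|---|---|---|---|
| E₄, from V₀ | y = 0 | t + a | π | $\cos\alpha\,e_x-\sin\alpha\,e_z$ | $\sin\alpha\,e_x+\cos\alpha\,e_z$ |
| E₁, from V₀ | x = y cot θ | t − a | π/2 | $\cos\alpha\,e_\theta-\sin\alpha\,e_z$ | $\sin\alpha\,e_\theta+\cos\alpha\,e_z$ |
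| E₂, from V₁ | z = 0 | t + b | π/2 + θ | $e_{\theta-\alpha-\pi/2}$ | $e_{\theta-\alpha}$ |
| E₃, from V₃ | x = x₀ | b − t | π/2 | $\cos\alpha\,e_y-\sin\alpha\,e_z$ | $-\sin\alpha\,e_y-\cos\alpha\,e_z$ |

(*a.1*) *Projection of the boundary.* By (7), on the open edges we have

$$E_4:\ 0<\alpha<\pi,\qquad E_1:\ \tfrac23t<\alpha<t,\qquad E_2:\ 0<\alpha<\tfrac\pi2+\theta,\qquad E_3:\ |\alpha|<\tfrac\pi2 .$$

So $\nu_x\ge0$ on ∂D, with strict inequality on the open edges E₂ and E₄. By property (*ii*), $\nu_x>0$ in the interior of D.

Let Π be f followed by projection onto the (y, z)-plane. It maps E₄ strictly monotonically down the z-axis, and E₂ strictly monotonically down the y-axis.

Along E₁ the coordinate z decreases strictly to zero. For t > 0 we also have

$$y=\sin\theta\int_0^t\cos\alpha\,dt'\ \ge\ \sin\theta\,\sin t>0 .$$

The edge E₃ starts at the height

$$z(V_3)=\int_0^{3\pi/4}\big[\sin(t-a)-\sin(t+a)\big]\,dt=-2\int_0^{3\pi/4}\cos t\,\sin a\,dt>0, \tag{15}$$

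where we used (9). Along E₃ the coordinate y increases strictly from zero. By (8) with κ = 1, the angle α = b − t stays positive once it becomes positive. So z is nondecreasing on a possibly trivial initial interval, and then decreases strictly to z(V₂) = 0.

Thus Π(E₁) and Π(E₃) are simple arcs which cross the open quadrant y, z > 0 from the positive z-axis to the positive y-axis. Let Ω₁ and Ω₃ be the bounded open regions that they cut off.

(*a.2*) *The patch is a graph.* In the interior of D the map Π is a local diffeomorphism of constant orientation. The number of preimages of a point off the arcs and axes is therefore the winding number of the suitably oriented curve Π(∂D), which is $\pm(1_{\Omega_1}-1_{\Omega_3})$.

Points of the quadrant near the open segment Π(E₄) lie in Ω₁ and not in Ω₃, so the sign is plus. The number of preimages is nonnegative, so Ω₃ ⊂ Ω₁. Since Π is open in the interior of D, it maps that interior bijectively onto $\Omega_1\setminus\overline{\Omega}_3$.

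This image is connected, so the two arcs are disjoint: a common point would separate the part near Π(E₄) from the part near Π(E₂). Hence f(D) is a graph x = F(y, z) over the closed region between the arcs.

(*a.3*) *The flat region.* Extend F continuously to the whole closed quadrant by setting F = x₀ on $\overline{\Omega}_3$ and F = y cot θ outside $\overline{\Omega}_1$. Put

$$P=\{\,y\ge0,\ z\ge0,\ x\ge F(y,z)\,\}. \tag{16}$$

The boundary of P consists of f(D) and four plane faces Φ₁, …, Φ₄, with Φᵢ in the plane of f(Eᵢ). The normal ν points into P, because $\nu_x>0$.

Each face Φᵢ leaves f(Eᵢ) in the direction ν. For E₂ and E₄ this again follows from $\nu_x>0$. For E₁ and E₃ it follows from Table 2, since the projection of ν points out of Ω₁ and into Ω₃ respectively. So the interior angle of P along each curved edge is π/2.

The faces Φ₁ and Φ₄ meet at the angle θ. The faces Φ₁ and Φ₃ are disjoint, and all other pairs meet at right angles. The only vertex off f(D) is (x₀, 0, 0), where Φ₂, Φ₃ and Φ₄ meet.

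Glue 8q copies of P as in (12):

$$X=(G\times P)/\!\sim,\qquad (\omega,\xi)\sim(\omega r_i,\xi)\ \text{ for }\xi\in\Phi_i. \tag{17}$$

At each point of P, the Euclidean reflections in the faces through that point generate the same group as the corresponding rᵢ. The copies therefore fit together without conical defects. So X is a smooth, connected, orientable flat manifold with boundary Σ and shape operator I + A.

Outside a large ball, P coincides with the cone {y, z ≥ 0, x ≥ y cot θ}. This cone is a fundamental domain in ℝ³ for H = ⟨r₁, r₂, r₄⟩, a subgroup of index two in G. Hence X has two ends, each isometric to the exterior of a Euclidean ball.

(*a.4*) *Reduction to one end on each side.* Given g ≥ 1, take q = 2g and put

$$c=(r_1r_4)^g\,r_2r_3 .$$

This is a central involution, and it preserves orientation. Every stabilizer of a point of X is conjugate to a subgroup of ⟨r₁, r₄⟩, ⟨r₁, r₂⟩ or ⟨r₂, r₃, r₄⟩. None of these contains c, so c acts freely. Since c ∉ H, it exchanges the two ends.

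Therefore X/⟨c⟩ is a smooth flat manifold with exactly one Euclidean end. By (13) its boundary has Euler characteristic 2 − 2g, and so has genus g. The automorphism used to define ι fixes c, so ι descends to this boundary. Gluing two copies of X/⟨c⟩ by ι and using (14) proves part (*a*) of the theorem.

### (*b*) Closed universes (ε = +1)

Here we need only the bounds 0 ≤ a ≤ π/4 and 0 ≤ b ≤ π/2 − φ.

Along E₄ the normal turns away from $e_z$ through the angle t + a, and it ends at $e_x$. Along E₁ it turns through t − a ∈ [−π/4, π/4] and returns to $e_z$. Along E₂ it then turns through t + b, which ends at π/2. These three edges lie in vertical planes.

The edge E₃ starts with $\nu=e_x$ and $T=e_y$. It therefore lies in a horizontal plane, which we take to be z = 0.

Thus $\nu_z=0$ on E₃ and $\nu_z>0$ on the rest of ∂D. By property (*ii*), $\nu_z>0$ on D ∖ E₃. The height satisfies $\Delta z=-2\nu_z$ and extends evenly across E₁, E₂ and E₄. It has no local minimum on D ∖ E₃, so z > 0 there.

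Define

$$P=\{(\xi,s):\ \xi\in D,\ 0\le s\le z(\xi)\},$$

with the flat structure induced by the map (ξ, s) ↦ (x(ξ), y(ξ), s). Away from E₃ this map is a local diffeomorphism.

Near a point of E₃, the reflected surface is a graph x′ = Ψ(y′, z) over its vertical tangent plane, with x′ measured along ν. The function Ψ is even in z, and ∂Ψ/∂z < 0 for z > 0. The vertical segments below the surface therefore cover the region {x′ ≤ Ψ, z ≥ 0} exactly once near that point. At the endpoints of E₃ the same holds on one side of the vertical mirror. This supplies regular charts along E₃.

The plane faces of P are the base Φ₃ = {s = 0} and the vertical faces Φ₁, Φ₂, Φ₄ below the corresponding edges. All four meet f(D) at right angles. The faces Φ₁ and Φ₄ meet at the angle θ, the faces Φ₂ and Φ₄ are disjoint, and all other pairs are orthogonal.

Formula (17) again gives a smooth flat manifold X with boundary Σ. This time X is compact and ν points out of it, so its shape operator is −(I + A). Take q = g + 1 and glue two copies of X by ι. The result is an equilibrium with a wall of genus g and σ = 1/2π.

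It remains to identify the topology. Combinatorially P is a triangular prism, with f(D) as a quadrilateral face and Φ₁ ∩ Φ₃ as the opposite edge. After relabelling by ι, the opposite edge of the second prism is Φ₄ ∩ Φ₂. The two prisms together form a tetrahedron with faces labelled 1, …, 4, and space is assembled from copies of it by the rule (17). This is exactly how S³ is assembled from the chambers of the reflection group G acting on ℝ² × ℝ × ℝ.

Finally, σ > 0 and p = −σ/2 give σ ≥ |p| and σ + 2p = 0, so the dominant and strong energy conditions hold. This proves part (*b*).

## 6. Conclusion

We have removed spherical symmetry from the equilibrium theory of texture walls. The asymptotic masses obey the sum rule (3). They vanish when there is only one end, when the ends have equal lapse, or when no mass is negative. A wall is then a surface of constant mean curvature whose trace-free curvature changes sign from one side to the other.

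These conditions do not force the wall to be round. Every genus occurs, both as the throat of a zero-mass wormhole and as a positive-energy wall in a closed universe. All the wormholes are exactly Minkowskian outside a spatially compact set, so their asymptotic fields and wall density do not determine the topology of the throat.

The result is an existence theorem. We have not classified the equilibria of a given positive genus, and we make no claim about their stability.
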